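# CHAOTIC PAIRS IN THE GAUSSIAN HOPFIELD MODEL WITH A GROWING NUMBER OF PATTERNS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider the Hopfield model with $N$ spins and $M$ Gaussian patterns at any inverse temperature $\beta>1$. We prove that the Gibbs measure selects a single random pair of pure states whenever $M/N\to0$. If also $M\to\infty$, the other states contribute a mean weight of exact order $\sqrt{M/N}$ to the overlap distribution. We compute this contribution, which shows that the range $M=o(N)$ is optimal. The pairs selected in macroscopically different volumes are then almost orthogonal. As a result the Aizenman–Wehr metastate is non-random, the superstate has independent marginals, and the empirical metastate converges without passing to subsequences.

## 1. Introduction: a rotation symmetry in growing dimension

In this paper we determine how many patterns the Gaussian Hopfield model can have while still following the chaotic pairs scenario of Newman and Stein [NS1,NS2]. In that scenario there are infinitely many pure states, but in a given large volume the Gibbs measure is carried by just two of them, related by the spin flip. The pair changes erratically with the volume, and its statistics are recorded by a metastate [AW,NS1]. The scenario lies between the two-state picture of spin glasses [FH] and the many-state picture of replica theory [MPV].

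Bovier, van Enter and Niederhauser [BEN] established it for two Gaussian patterns. They observed that their proof covers any fixed number $M$ of patterns, and they left open the case where $M$ grows with the volume $N$. Their argument rests on the uniqueness of the extremum of a limiting Gaussian process on a circle. When $M$ diverges there is no such limit. The process becomes the Hamiltonian of a spherical spin glass, which has many nearly degenerate extrema.

A Potts version with finitely many patterns was treated in [vES]. For $\pm1$ patterns, where the pure states are attached to the individual patterns, metastates were studied in [Ku] for fixed $M$ and in [BG] for growing $M$. For Gaussian patterns with $M/N\to\alpha>0$, a formula for the free energy was recently announced in [CCM], where replica symmetry breaking is deduced from it, and proved in [ABCHIM]. These results concern the term of order $N$ in the logarithm of the partition function. For $M=o(N)$ the selection of states takes place at the lower order $\sqrt{MN}$. We know of no earlier description of the Gibbs measures or metastates of the Gaussian model for $1\ll M\ll N$.

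We now define the model. Let $\xi_i^\mu$, $i,\mu\in\mathbb N$, be independent standard Gaussian variables, and let $\mathcal F_n$ be generated by those with $i\le n$. For $1\le M\le N$, let $\xi$ be the $N\times M$ matrix with rows $\xi_i=(\xi_i^\mu)_{\mu\le M}$. For $\sigma\in\{-1,1\}^N$ put

$$
m(\sigma)=\frac1N\sum_{i=1}^N\sigma_i\xi_i,\qquad 
\mu_N(\sigma)=\frac{2^{-N}}{Z_N}\,e^{\beta N|m(\sigma)|^2/2}. \tag{1.1}
$$

Let $\mathcal Q_N$ be the law of $m(\sigma)$ under the Gibbs measure $\mu_N$. We abbreviate

$$
\alpha=M/N,\qquad L=\sqrt{MN},\qquad \tau=M/N+1/M .
$$

Thus $\tau\to0$ means $1\ll M\ll N$. We always assume $\beta>1$. Unless indicated otherwise, the positive constants $c,C$ depend only on $\beta$, uniformly on compact subsets of $(1,\infty)$.

Let $g$ and $g_x$ be jointly Gaussian standard variables with correlation $x$. Define $\rho>0$, $r^*$ and $q^*$ by

$$
\mathbb E\cosh^{-2}(\rho g)=1/\beta,\qquad r^*=\rho/\beta,\qquad q^*=1-1/\beta .
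$$

Integration by parts shows that $r^*$ is the radius found in [BEN]. For a field $h=(h_i)_{i\in I}$, the corresponding symmetric pair of product states is

$$
\nu[h]=\frac12\bigotimes_{i\in I}\frac{e^{h_i\sigma_i}}{2\cosh h_i}+\frac12\bigotimes_{i\in I}\frac{e^{-h_i\sigma_i}}{2\cosh h_i}.
$$

Let $w_N$ be a unit eigenvector for the largest eigenvalue of $\int mm^t\,\mathcal Q_N(dm)$, and set $d(a,b)=\min(|a-b|,|a+b|)$.

**Theorem 1:** *Let $1\le M\le N$. The pair $\pm w_N$ is almost surely unique and is uniformly distributed on the unit sphere of $\mathbb R^M$. Moreover,*

$$
\mathbb E\int d(m,r^*w_N)^2\,\mathcal Q_N(dm)\le C\sqrt{M/N}, \tag{1.2}
$$

*and for every $I\subset\{1,\dots,N\}$,*

$$
\mathbb E\,\big\|\mu_N|_I-\nu[(\rho\,\xi_i\cdot w_N)_{i\in I}]\big\|_{TV}\le C|I|\,(M/N)^{1/4}. \tag{1.3}
$$

Since $\mathcal Q_N$ is symmetric, (1.2) says that it is close to $\frac12(\delta_{r^*w_N}+\delta_{-r^*w_N})$. For $M=2$ this gives the convergence in law in Theorem 3 of [BEN], with a rate.

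To describe the other states, put

$$
\varphi(x)=\ln\cosh(\rho x),\quad K(x)=\mathrm{Cov}\big(\varphi(g),\varphi(g_x)\big),\quad f(r)=\mathbb E\ln\cosh(rg)-\frac{r^2}{2\beta}.
$$

Let $\mathcal C$ be the set of positive, concave, non-increasing functions on $[0,1)$, and let

$$
\mathcal E(K)=\inf_{\chi\in\mathcal C}\ \frac12\int_0^1\Big(K''(x)\chi(x)+\frac1{\chi(x)}\Big)dx. \tag{1.4}
$$

This is the ground state formula for spherical spin glasses [CS,JT]. We will check that it has a unique minimizer $\chi_*$. Define a measure $\Pi$ on $[0,1)$ by $\Pi([0,x])=-\chi_*'(x+)$, and write $q_{12}=\sigma^1\cdot\sigma^2/N$.

**Theorem 2:** *The measure $\Pi$ is not zero. Along any sequence of pairs $(N,M)$ with $\tau\to0$ the following holds.*

*(i) $(\ln Z_N-Nf(\rho))/\sqrt{MN}\to\mathcal E(K)$ in probability.*

*(ii) For every continuous $F$ on $[0,1]$ that vanishes near $q^*$,*

$$
\sqrt{N/M}\;\mathbb E\,\mu_N^{\otimes2}\big(F(|q_{12}|)\big)\longrightarrow\int F\big(K'(x)/\rho^2\big)\,\Pi(dx). \tag{1.5}
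$$

**Corollary 3:** *For each $\beta>1$ there are $\varepsilon,\tau_0,c,C>0$ such that, whenever $\tau\le\tau_0$,*

$$
\mathbb E\mu_N^{\otimes2}\big(|q_{12}|\le q^*-2\varepsilon\big)\ge c\sqrt\alpha,\qquad
\mathbb E\mu_N^{\otimes2}\big(\big||q_{12}|-q^*\big|\ge\varepsilon\big)\le C\sqrt\alpha\le\tfrac12 .
$$

Thus $|q_{12}|$ does not concentrate on one value if $M/N$ tends to a small positive constant. In this sense the range $M=o(N)$ is optimal. The corollary agrees with the symmetry breaking found in [CCM] at the level of the variational formula.

The next theorem says that for large $M$ the selected pair cannot be predicted from any fixed fraction $t<1$ of the sites.

**Theorem 4:** *For $1\le M\le N$ and $0\le n\le N$, in the Hilbert–Schmidt norm,*

$$
\mathbb E\,\big\|\mathbb E[w_Nw_N^t\,|\,\mathcal F_n]\big\|_{HS}^2\le C\,\tau^{\,c(1-n/N)} . \tag{1.6}
$$

Now let $M=M(N)$, and extend $\mu_N$ to $\{-1,1\}^{\mathbb N}$ by independent symmetric spins. Let $\kappa$ be the law of $\nu[(\rho\gamma_i)_{i\in\mathbb N}]$, where the $\gamma_i$ are independent standard Gaussian variables. Spaces of measures carry the weak topology.

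**Theorem 5:** *Suppose that $M(N)\to\infty$ and $M(N)/N\to0$.*

*(i) For every $n$ and all $0<t_1<\dots<t_p\le1$, the conditional law of $(\mu_{\lceil t_1N\rceil},\dots,\mu_{\lceil t_pN\rceil})$ given $\mathcal F_n$ converges in probability to $\kappa^{\otimes p}$. In particular, the Aizenman–Wehr metastate is $\kappa$.*

*(ii) The empirical metastate $\frac1N\sum_{n=1}^N\delta_{\mu_n}$ converges to $\kappa$ in probability. It converges almost surely if $\tau\le\exp(-(\ln\ln N)^5)$ for large $N$, for instance if $N^\delta\le M\le N^{1-\delta}$ with $\delta>0$.*

**Remark:** This behaviour is different from that found in [BEN]. There the metastate depends on the disorder, and the superstate (the law of the limiting process in $t$) is governed by a Gaussian process correlated in $t$. Almost sure convergence of the empirical metastate is obtained there along sparse sequences such as $N_k=k!$.

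Section 2 contains the concentration estimates and the proof of Theorem 1. In Section 3 we compare the model with a spherical spin glass and prove Theorem 2 and Corollary 3. Theorems 4 and 5 are proved in Section 4. We freely use the inequalities of Bernstein and Sudakov–Fernique, Gaussian concentration, symmetrization and contraction, for which see [LT,V].

## 2. Concentration

We use the Hubbard–Stratonovich transformation. Given $\sigma$, let $y=\beta m(\sigma)+\sqrt{\beta/N}\,\gamma$, with $\gamma$ standard Gaussian in $\mathbb R^M$. Write $y=ru$, with $r\ge0$ and $u$ in the unit sphere $\mathbb S$. Given $\xi$, the law $\widetilde{\mathcal Q}_N$ of $y$ has density proportional to $e^{\Phi}$, where

$$
\Phi(y)=-\frac{N|y|^2}{2\beta}+\sum_{i=1}^N\ln\cosh(\xi_i\cdot y)=Nf(r)+W(y),\qquad \mathbb EW(y)=0 .
$$

Given $y$, the spins are independent with means $\tanh(\xi_i\cdot y)$. Since $\widetilde{\mathcal Q}_N$ is symmetric,

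$$
\mu_N|_I=\int\nu[(\xi_i\cdot y)_{i\in I}]\,\widetilde{\mathcal Q}_N(dy). \tag{2.1}
$$

We write $\mathbf P,\mathbf E$ for the joint law of the disorder and of conditionally independent replicas $(\sigma^a,y^a)$. Then $\mathbf E|y-\beta m|^2=\beta\alpha$. The operator norm of $\xi$ satisfies $\mathbb P(\|\xi\|>2\sqrt N+x)\le e^{-x^2/2}$.

We have $f'(r)=r(\mathbb E\cosh^{-2}(rg)-1/\beta)$. Hence $\rho$ is the unique maximizer of $f$ on $[0,\infty)$, it is smooth in $\beta$, and $f''(\rho)<0<f(\rho)$. Also $\rho\le\beta$, and

$$
f(r)\le f(\rho)-c_1(r-\rho)^2\qquad(r\ge0). \tag{2.2}
$$

All fluctuation terms will be controlled by one standard chaining bound. For a random variable $Y$ let $\|Y\|_{\exp}=\inf\{a:\mathbb Ee^{|Y|/a}\le2\}$. For a function $Y$ let

$$
\|Y\|_*=\sup_\theta|Y(\theta)|+\sup_{\theta\ne\theta'}\frac{|Y(\theta)-Y(\theta')|}{|\theta-\theta'|^{1/2}} .
$$

**Lemma 2.1:** *Let $M\le n$, and let $\Theta$ be a compact subset of a ball of radius $b$ in $\mathbb R^{2M}$. Let $Y_1,\dots,Y_n$ be i.i.d. continuous processes on $\Theta$ with $\|Y_1(\theta)\|_{\exp}\le a$ and $\|Y_1(\theta)-Y_1(\theta')\|_{\exp}\le a|\theta-\theta'|$. Then $Y=\sum_i(Y_i-\mathbb EY_i)$ satisfies*

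$$
\mathbb P\big(\|Y\|_*>C_b\,a(\sqrt{nM}+\sqrt{nx}+x)\big)\le e^{-x}\qquad(x\ge0).
$$

*In particular, $\mathbb E\|Y\|_*^2\le C_b\,a^2nM$.*

**Proof:** For $k\ge0$ choose a $2^{-k}$-net $\Theta_k\subset\Theta$ with $\ln|\Theta_k|\le C_bM(k+1)$. By Bernstein's inequality, $|Y(\theta)-Y(\theta')|\le Ca|\theta-\theta'|(\sqrt{ns}+s)$ with probability at least $1-2e^{-s}$. Take $s=C_b'(M+x)(k+1)$ and $D=\sqrt{nM}+\sqrt{nx}+x$. A union bound shows that, with probability at least $1-e^{-x}$, we have $|Y|\le CaD$ on $\Theta_0$ and

$$
|Y(\theta)-Y(\theta')|\le CaD(k+1)|\theta-\theta'|\quad\text{for all }k\text{ and all }\theta,\theta'\in\Theta_k\cup\Theta_{k+1}.
$$

Chaining from level $0$ gives $\sup|Y|\le CaD$. If $2^{-k-1}<|\theta-\theta'|\le2^{-k}$, chaining from level $k$ bounds the increment by $CaD\sum_{j\ge k}(j+1)2^{-j}\le C'aD2^{-k/2}$. ♢

The lemma applies to $W$ on the ball of radius $8\beta$, and $\|W\|_*$ will refer to this ball. Let $\mathcal D$ be the class of even $C^2$ functions with bounded second derivative. For $\psi\in\mathcal D$ put

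$$
X_\psi(u)=\sum_{i=1}^N\big(\psi(\xi_i\cdot u)-\mathbb E\psi(g)\big),\qquad u\in\mathbb S .
$$

We have $|\psi(x)-\psi(x')|\le\|\psi''\|_\infty(|x|+|x'|)|x-x'|$, and a product of two Gaussian variables is subexponential. So the lemma applies to $X_\psi$ with $a=C\|\psi''\|_\infty$. We write $X=X_\varphi$ and $X^*=\max X$. Note that $X(u)=W(\rho u)$.

The next two lemmata locate the radius, and show that the direction $u$ nearly maximizes $X$.

**Lemma 2.2:** *For each $\varepsilon>0$ there is $\alpha_\varepsilon>0$ such that $\mathbf P(|r-\rho|>\varepsilon)\le C_\varepsilon e^{-c_\varepsilon N}$ for $\alpha\le\alpha_\varepsilon$.*

**Proof:** We may assume $\alpha\le1/2$ and $\delta:=c_1\varepsilon^2/4\le1$. Put $b=8\beta$. For small $\alpha$, outside an event of probability $Ce^{-c_\varepsilon N}$, we have $\|\xi\|\le3\sqrt N$ and $\|W\|_*\le\delta N$.

For $r\ge b$ we then have $\Phi\le3Nr-Nr^2/(2\beta)\le-Nr$, and $\int_b^\infty r^{M-1}e^{-Nr}dr\le e^{-4N}$. For $r\le b$ with $|r-\rho|>\varepsilon$, we have $\Phi\le N(f(\rho)-3\delta)$. On a shell $\rho\le r\le\rho+\varepsilon'$, with $\varepsilon'$ depending only on $\varepsilon$ and $\beta$, we have $\Phi\ge N(f(\rho)-2\delta)$. In polar coordinates this gives

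$$
\widetilde{\mathcal Q}_N(|r-\rho|>\varepsilon)\le\frac{b^M+1}{\varepsilon'\rho^{M-1}}\,e^{-\delta N},
$$

which suffices for small $\alpha$. ♢

Let $T=\{\rho/2\le|y|\le2\rho\}$, with volume $|T|$, and let $Z_T=\int_Te^\Phi dy$. We denote by $\langle\cdot\rangle$ the average over independent samples $y^a=r_au^a$ from $\widetilde{\mathcal Q}_N(\cdot\,|\,T)$, and we put $R=u^1\cdot u^2$. Whenever $\langle\cdot\rangle$ is used, we assume $\alpha\le\alpha_0$ for a small constant $\alpha_0$. By Lemma 2.2, $\mathbf E$ and $\mathbb E\langle\cdot\rangle$ differ by $O(e^{-cN})$ on bounded functions of $y^1,y^2$. Such errors are negligible, because $\alpha\ge1/N$.

**Lemma 2.3:** *We have $\mathbb E\langle(r-\rho)^2\rangle\le C\sqrt\alpha$ and*

$$
\mathbb E\langle X^*-X(u)\rangle+\mathbb E\,\big|\ln(Z_T/|T|)-Nf(\rho)-X^*\big|\le CL\alpha^{1/8}. \tag{2.3}
$$

**Proof:** Let $y^*$ be $\rho$ times a maximizer of $X$, so that $\Phi(y^*)=Nf(\rho)+X^*$. On $T$ we have $|\nabla\Phi|\le2N+\sqrt N\|\xi\|$. The ball of radius $\alpha$ about $y^*$ lies in $T$ and has volume at least $(\alpha/2\rho)^M|T|$. Therefore

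$$
\Phi(y^*)-\alpha(2N+\sqrt N\|\xi\|)-M\ln\frac{2\rho}\alpha\le\ln\frac{Z_T}{|T|}\le\langle\Phi\rangle ,
$$

where the second inequality is Jensen's, applied to $\langle e^{-\Phi}\rangle=|T|/Z_T$. By (2.2),

$$
\Phi(y)\le\Phi(y^*)-(X^*-X(u))-c_1N(r-\rho)^2+\|W\|_*|r-\rho|^{1/2}.
$$

Combining the two displays and using Cauchy–Schwarz, we get

$$
\mathbb E\big\langle X^*-X(u)+c_1N(r-\rho)^2\big\rangle\le CM\ln(3/\alpha)+CL\,\big(\mathbb E\langle|r-\rho|\rangle\big)^{1/2}.
$$

The right side is at most $CL$, which gives the first assertion. Inserting that assertion, we see that the right side is at most $CL\alpha^{1/8}$. The same two displays now bound both terms of (2.3). ♢

It remains to see that two samples point along the same line. Instead of estimating the gaps between the maxima of $X$, we use an integration by parts. It is modelled on the usual identity for the energy of a Gaussian spin glass (see e.g. the proof of Lemma 1 in [CS]).

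**Lemma 2.4:** *Let $\eta(x)=x$, or let $\eta$ be odd, smooth and compactly supported. Put $\psi(x)=x\eta(x)-\eta'(x)$ and $\zeta_r(x)=rx\,\mathbb E[\eta(g)\tanh(rg_x)]$. Then*

$$
\Big|\mathbb E\langle X_\psi(u)\rangle-N\,\mathbb E\langle\zeta_{r_2}(1)-\zeta_{r_2}(R)\rangle\Big|\le C_\eta L\,\big(\mathbb E\langle d(u^1,u^2)\rangle\big)^{1/2}. \tag{2.4}
$$

**Proof:** For $(v,y)\in\mathbb S\times T$ let

$$
B(v,y)=(v\cdot y)\sum_i\eta(\xi_i\cdot v)\tanh(\xi_i\cdot y).
$$

Apply Gaussian integration by parts in $\xi_i$ to the vector field $\langle\eta(\xi_i\cdot u)u\rangle$, and sum over $i$. Since $\nabla_{\xi_i}\Phi(y)=\tanh(\xi_i\cdot y)\,y$ and $\mathbb E\psi(g)=0$, we obtain

$$
\mathbb E\langle X_\psi(u)\rangle=\mathbb E\langle B(u^2,y^2)-B(u^1,y^2)\rangle .
$$

For deterministic arguments, $\mathbb EB(v,ru)=N\zeta_r(u\cdot v)$. The centred process $\bar B=B-\mathbb EB$ is even in $v$, so

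$$
|\bar B(u^2,y^2)-\bar B(u^1,y^2)|\le\|\bar B\|_*\,d(u^1,u^2)^{1/2}.
$$

Lemma 2.1 gives $\mathbb E\|\bar B\|_*^2\le C_\eta L^2$, and Cauchy–Schwarz finishes the proof. ♢

For $\eta(x)=x$ we have $\zeta_r(x)=x^2\,r\,\mathbb E[g\tanh(rg)]$, and the coefficient of $x^2$ is bounded below on $T$. Since $\mathbb E\|X_\psi\|_*\le CL$, (2.4) yields

$$
\tfrac12\,\mathbb E\langle d(u^1,u^2)^2\rangle\le\mathbb E\langle1-R^2\rangle\le C\sqrt\alpha . \tag{2.5}
$$

In particular, the right side of (2.4) is always at most $C_\eta L\alpha^{1/8}$.

**Proof of Theorem 1:** The discriminant of the characteristic polynomial of $\int mm^t\,d\mathcal Q_N$ is a real analytic function of $\xi$. If $\xi_i^\mu=\mu\,\delta_{i\mu}$, the matrix is $\mathrm{diag}(\mu^2/N^2)$, so the discriminant does not vanish identically. Hence the spectrum is almost surely simple. Rotating all the rows $\xi_i$ rotates $\pm w_N$ in the same way, so $\pm w_N$ is uniformly distributed. It is also invariant under permutations of the rows.

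Since $|m|\le\|\xi\|/\sqrt N$, all moments of $|m|$ are bounded, and (1.2) is trivial for $\alpha>\alpha_0$. For $\alpha\le\alpha_0$, Lemmata 2.2 and 2.3, the bound (2.5) and $\mathbf E|y-\beta m|^2=\beta\alpha$ give, with $m^a=m(\sigma^a)$,

$$
\mathbf E\,d(m^1,m^2)^2+\mathbf E(|m|-r^*)^2\le C\sqrt\alpha .
$$

The line $\mathbb Rw_N$ minimizes $\int\mathrm{dist}(m,\ell)^2d\mathcal Q_N$ among lines $\ell$ through the origin. Comparison with $\ell=\mathbb Rm^2$ gives $\mathbf E\,\mathrm{dist}(m,\mathbb Rw_N)^2\le C\sqrt\alpha$. Now (1.2) follows from

$$
d(m,r^*w_N)\le2\,\mathrm{dist}(m,\mathbb Rw_N)+\big||m|-r^*\big| .
$$

In terms of $y$, we have for all $\alpha\le1$

$$
\mathbf E\,d(y,\rho w_N)^2\le C\sqrt\alpha. \tag{2.6}
$$

Finally, $\nu[h]=\nu[-h]$ and $\|\nu[h]-\nu[h']\|_{TV}\le\sum_i|h_i-h_i'|$. Let $s$ be the sign for which $|y-s\rho w_N|=d(y,\rho w_N)$. By (2.1) and the exchangeability of the rows, the left side of (1.3) is at most

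$$
\frac{|I|}N\,\mathbf E\sum_{i=1}^N|\xi_i\cdot(y-s\rho w_N)|\le|I|\,\mathbf E\Big[\frac{\|\xi\|}{\sqrt N}\,d(y,\rho w_N)\Big]\le C|I|\alpha^{1/4}.\qquad ♢
$$

## 3. Extrema of a Gaussian process on a large sphere

We have seen that $u$ nearly maximizes $X$. In this section we compute the maximum of $X$ and of its perturbations by means of a Gaussian process. Lemma 2.4 then turns this information into the distribution of $R$.

Expand $\psi\in\mathcal D$ in orthonormal Hermite polynomials, $\psi=\sum_p\hat\psi_ph_p$. Only even $p$ occur, and

$$
K_\psi(x):=\mathrm{Cov}(\psi(g),\psi(g_x))=\sum_{p\ge2}\hat\psi_p^2x^p,\qquad K_\psi''(1)=\mathbb E\psi''(g)^2<\infty .
$$

Let $G_\psi$ be the centred Gaussian process on $\mathbb S$ with covariance $K_\psi(u\cdot v)$. Its increments have variance at most $K_\psi'(1)|u-v|^2$. Hence it has a continuous version, and by Sudakov–Fernique,

$$
\mathbb E\max G_\psi\le\big(MK_\psi'(1)\big)^{1/2}. \tag{3.1}
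$$

The following comparison uses Lindeberg's method with a smoothed maximum, as in [C1]. Similar reductions are known for diluted spin glasses of large degree [DMS,CP].

**Lemma 3.1:** *For every non-empty closed $A\subset\mathbb S$, with a constant depending only on a bound for $\|\psi''\|_\infty$,*

$$
\Big|\mathbb E\max_AX_\psi-\sqrt N\,\mathbb E\max_AG_\psi\Big|\le CL\alpha^{1/8}.
$$

**Proof:** Both terms are $O(L)$, so we may take $\alpha$ small. Write $\sqrt NG_\psi$ as a sum of $N$ independent copies of $G_\psi$. By Lemma 2.1, replacing $A$ by an $\alpha$-net $A'\subset A$ with $|A'|\le(3/\alpha)^M$ changes both terms by $O(L\sqrt\alpha)$. Replacing the maximum by $S(a)=\lambda^{-1}\ln\sum_{u\in A'}e^{\lambda a_u}$ costs at most $\lambda^{-1}M\ln(3/\alpha)$.

Now exchange the $N$ summands one at a time. Let $Y$ be a summand of either kind, let $a$ be the sum of the others, and let $P_s$ be the probability on $A'$ proportional to $e^{\lambda(a+sY)}$. For $0\le s\le1$,

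$$
\Big|\frac{d^3}{ds^3}S(a+sY)\Big|\le8\lambda^2P_s(|Y|^3)\le8\lambda^2P_0(|Y|^3e^{\lambda|Y|})\,P_0(e^{\lambda|Y|})\le8\lambda^2P_0(|Y|^3e^{2\lambda|Y|}).
$$

Here we used Jensen's inequality and the positive correlation of increasing functions of $|Y|$. As $P_0$ is independent of $Y$, the expectation is $O(\lambda^2)$ for small $\lambda$. The two kinds of summands have the same means and covariances, so the Taylor terms up to order two cancel in expectation. The whole exchange therefore costs $O(N\lambda^2)$. With $\lambda=\alpha^{1/3}$ the total error is $O(L\alpha^{1/6}\ln(3/\alpha))$. ♢

We need the following theorem of Chen and Sen ([CS], Theorem 1; see also [JT]). *Let $K_0(x)=\sum_{p\ge2}a_px^p$ be a non-zero polynomial with $a_p\ge0$, and let $G$ be the centred Gaussian process on $\mathbb S$ with covariance $K_0(u\cdot v)$. Then $M^{-1/2}\mathbb E\max G\to\mathcal E(K_0)$ as $M\to\infty$.* Their variational parameters are $\chi(0)$ and $-\chi'$. They require $\chi(1-)>0$, which does not affect the infimum, since one can add a small constant to $\chi$.

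**Proposition 3.2:** *If $\psi\in\mathcal D$ is not constant and $\tau\to0$, then $L^{-1}\mathbb E\max X_\psi\to\mathcal E(K_\psi)$.*

**Proof:** Let $K_k$ be the truncation of $K_\psi$ at degree $k$, and let $\epsilon_k=\sum_{p>k}p\hat\psi_p^2$, which tends to $0$. By (3.1), applied to the independent remainder, truncation changes $M^{-1/2}\mathbb E\max G_\psi$ by at most $\sqrt{\epsilon_k}$.

Every $\chi\in\mathcal C$ satisfies $\chi(x)\ge(1-x)\chi(0)$, so

$$
\int_0^1K_k''\chi\ge K_k(1)\chi(0). \tag{3.2}
$$

Hence almost minimizers for $K_k$ are bounded, uniformly in large $k$. This gives $0\le\mathcal E(K_\psi)-\mathcal E(K_k)\le C_\psi\epsilon_k$. The theorem of Chen and Sen and Lemma 3.1 complete the proof. ♢

**Lemma 3.3:** *We have $\hat\varphi_p\ne0$ for every even $p\ge2$, and $\sum_pp^3\hat\varphi_p^2<\infty$. The infimum (1.4) is attained at a unique $\chi_*$, which is not constant.*

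**Proof:** The sum is finite because $\varphi',\varphi'',\varphi'''$ are bounded. From $\cosh^{-2}x=\int_0^\infty\frac{\omega\cos(\omega x)}{\sinh(\pi\omega/2)}d\omega$ we get

$$
\sqrt{p!}\,\hat\varphi_p=\mathbb E\varphi^{(p)}(g)=(-1)^{p/2-1}\rho^p\int_0^\infty\frac{\omega^{p-1}e^{-\rho^2\omega^2/2}}{\sinh(\pi\omega/2)}\,d\omega\ne0 .
$$

A minimizing sequence in (1.4) is bounded, as in (3.2). Helly's theorem and Fatou's lemma give a minimizer, and it is unique by strict convexity. If it were constant, it would equal $K'(1)^{-1/2}$. The derivative of the functional in the admissible direction $1-x$ would then be

$$
\frac12\int_0^1\big(K''(x)-K'(1)\big)(1-x)\,dx=\frac12\sum_{p\ge2}\Big(1-\frac p2\Big)\hat\varphi_p^2<0,
$$

a contradiction. ♢

**Proof of Theorem 2:** Lemma 3.3 shows that $\Pi\ne0$. For (i), we have

$$
Z_N=\Big(\frac N{2\pi\beta}\Big)^{M/2}\frac{Z_T}{\widetilde{\mathcal Q}_N(T)},\qquad \ln\Big[\Big(\frac N{2\pi\beta}\Big)^{M/2}|T|\Big]=O(M\ln(3/\alpha))=o(L).
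$$

Moreover, $X^*$ is a $\rho\sqrt N$-Lipschitz function of $\xi$, so $\mathrm{Var}X^*\le\rho^2N=o(L^2)$. Thus (i) follows from Lemmata 2.2 and 2.3 and Proposition 3.2. We prove (ii) in three steps.

*Step 1.* Let $\eta$ be odd, smooth and compactly supported, and let $\psi$ and $\zeta=\zeta_\rho$ be as in Lemma 2.4. The Hermite recursions give $\hat\psi_p=\sqrt p\,\hat\eta_{p-1}$ and

$$
\zeta(x)=x\,\mathbb E[\eta(g)\varphi'(g_x)]=\sum_{p\ge2}\sqrt p\,\hat\eta_{p-1}\hat\varphi_p\,x^p. \tag{3.3}
$$

Hence $K_{\varphi+s\psi}=K+2s\zeta+s^2K_\psi$. For any real $s$,

$$
s\,\mathbb E\langle X_\psi(u)\rangle\le\mathbb E\max X_{\varphi+s\psi}-\mathbb E\langle X(u)\rangle .
$$

Divide by $L$. By Proposition 3.2 and (2.3), the right side converges to $\mathcal E(K_{\varphi+s\psi})-\mathcal E(K)$. Using $\chi_*$ as a trial function, we bound this by $s\int_0^1\zeta''\chi_*+O(s^2)$. Letting $s\to0$ from both sides shows that $L^{-1}\mathbb E\langle X_\psi(u)\rangle\to\int_0^1\zeta''\chi_*$.

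The function $\zeta_r$ is even, and

$$
\zeta_r'(x)=r\,\mathbb E[\eta(g)\tanh(rg_x)]+r^2x\,\mathbb E[\eta'(g)\cosh^{-2}(rg_x)]
$$

is Lipschitz in $r\in[\rho/2,2\rho]$, uniformly in $x$. So replacing $r_2$ by $\rho$ in (2.4) costs at most $C_\eta N\,\mathbb E\langle|r_2-\rho|(1-|R|)\rangle$. By (2.5) and Lemma 2.2, this is at most $C_\eta\varepsilon L+o(1)$ for every $\varepsilon>0$. We conclude that

$$
\alpha^{-1/2}\,\mathbb E\langle\zeta(1)-\zeta(R)\rangle\longrightarrow\int_0^1\zeta''\chi_* . \tag{3.4}
$$

*Step 2.* By (2.5), both sides of (3.4) are bounded by $C\sum_pp|a_p|$ for any even series $\zeta=\sum_pa_px^p$. For the series (3.3), Cauchy–Schwarz and Lemma 3.3 bound this norm by $C(\mathbb E\eta(g)^2)^{1/2}$. We may therefore let $\eta$ tend to $h_{p-1}$ in Gaussian $L^2$. Since $\hat\varphi_p\ne0$, (3.4) holds for all even polynomials. By approximation in $C^2[-1,1]$, using (2.5) again, it holds for all even $C^2$ functions.

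If such a function $\zeta$ has compact support in $(-1,1)$, two integrations by parts give $-\int_0^1\zeta''\chi_*=\int\zeta\,d\Pi$. Thus

$$
\alpha^{-1/2}\,\mathbb E\langle\zeta(R)\rangle\longrightarrow\int\zeta\,d\Pi . \tag{3.5}
$$

By (2.5), this extends to continuous even $\zeta$ with compact support in $(-1,1)$.

*Step 3.* Let $Q(x)=\mathbb E[\tanh(\rho g)\tanh(\rho g_x)]=K'(x)/\rho^2$. This function is odd and strictly increasing, and $Q(1)=q^*$. For every $\varepsilon>0$ and all sufficiently small $\alpha$,

$$
\mathbf P\big(|q_{12}-Q(R)|>\varepsilon\big)\le C_\varepsilon e^{-c_\varepsilon N}.
$$

Indeed, given $\xi,y^1,y^2$, Hoeffding's inequality compares $q_{12}$ with $N^{-1}\sum_i\tanh(\xi_i\cdot y^1)\tanh(\xi_i\cdot y^2)$. Lemma 2.1 compares this average with its mean, uniformly on $T\times T$. Lemma 2.2 then replaces $r_1,r_2$ by $\rho$.

As $F$ vanishes near $q^*$, there is $\delta>0$ such that, for all small $\varepsilon$, the inequality $|q_{12}-Q(R)|\le\varepsilon$ implies

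$$
\big|F(|q_{12}|)-F(Q(|R|))\big|\le\omega_F(\varepsilon)\,\mathbf 1_{\{|R|\le1-\delta\}},
$$

where $\omega_F$ is the modulus of continuity of $F$. By (2.5), the mean of the right side is at most $C_\delta\,\omega_F(\varepsilon)\sqrt\alpha$. So (1.5) follows from (3.5) on letting $\varepsilon\to0$. ♢

**Proof of Corollary 3:** Choose $x_0<1$ with $\Pi([0,x_0])>0$, and $\varepsilon>0$ with $Q(x_0)\le q^*-3\varepsilon$. For the lower bound, take $0\le F\le1$ equal to $1$ on $[0,q^*-3\varepsilon]$ and to $0$ on $[q^*-2\varepsilon,1]$. For the upper bound, take $F\ge0$ equal to $1$ outside $(q^*-\varepsilon,q^*+\varepsilon)$. Since (1.5) holds along every sequence with $\tau\to0$, the bounds hold for all sufficiently small $\tau$. ♢

## 4. Chaos in the volume, metastates and the superstate

We conclude with the dependence of the selected pair on the volume. The plan of the proof of Theorem 4 comes from Eldan's work on disorder chaos in Ising $p$-spin models [E]. One shows that a prescribed overlap $q$ costs an energy of order $q^2$, and uses Hargé's inequality to see that a weak correlation cannot compensate for this cost. A spectral argument, going back to [C2], then passes from weak to strong correlations. Here the process $X$ is not Gaussian, the temperature is positive, and the perturbation resamples entire rows, so each step needs its own proof.

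Two known results will be used.

**(T)** (Talagrand's comparison theorem; [V], Section 8.6.) *Let $Y$ and $G$ be centred continuous processes on a compact set, with $G$ Gaussian. If the sub-Gaussian norm of each increment of $Y$ is at most $a$ times the $L^2$ norm of the corresponding increment of $G$, then $\mathbb E\max Y\le Ca\,\mathbb E\max G$, with $C$ universal.*

**(H)** (Hargé [H].) *Suppose that a probability measure has an even log-concave density with respect to a standard Gaussian measure. Then it gives every convex function an integral no larger than the Gaussian one.*

The left side of (1.6) is at most $1$, so we may assume that $\tau$ is small. For $q\in[0,1]$ and a fixed $\mathbf e\in\mathbb S$, let $E(q)=\mathbb E\max_{v\in\mathbb S,\,v\cdot\mathbf e=q}X(v)$. This does not depend on $\mathbf e$.

**Lemma 4.1:** *There is $c_0>0$ such that $E(q)\le\mathbb EX^*-2c_0q^2L+C\tau^{1/8}L$ for all $q\in[0,1]$.*

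**Proof:** Let $G=G_\varphi$ and $\Delta_q=\mathbb E\max G-\mathbb E\max_{v\cdot\mathbf e=q}G$. By Lemma 3.1 and $\sqrt N=L/\sqrt M$, it suffices to show that $\Delta_q\ge cq^2\sqrt M-C$.

Take $\Delta>2\Delta_q$ and let $A=\{v:G(v)\ge\max G-\Delta\}$. Let $\gamma$ be an independent standard Gaussian vector in $\mathbb R^M$. By isotropy and Markov's inequality, $A$ meets $\{v\cdot\gamma=q|\gamma|\}$ with probability at least $1/2$. This event is independent of $|\gamma|$, so

$$
\mathbb E\max_{v\in A}|\gamma\cdot v|\ge q\sqrt M/4 .
$$

The process $|\gamma\cdot v|$ has constant mean, and its increments have sub-Gaussian norm at most $C\,d(v,v')$. An independent copy $G'$ of $G$ satisfies $\mathbb E(G'(v)-G'(v'))^2\ge K(1)\,d(v,v')^2$, because $K(x)\le K(1)x^2$. Applying (T) conditionally on $G$ gives $\mathbb E\max_AG'\ge cq\sqrt M-C$.

We now perturb $G$ by its independent copy, a device also used in [DEZ]. Since $G+sG'$ has the law of $\sqrt{1+s^2}\,G$, we have for $s\ge0$

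$$
\sqrt{1+s^2}\;\mathbb E\max G\ge\mathbb E\max G-\Delta+s\,(cq\sqrt M-C).
$$

By (3.1), $\Delta\ge s(cq\sqrt M-C)-Cs^2\sqrt M$. Take $s$ to be a small multiple of $q$, and let $\Delta\downarrow2\Delta_q$. ♢

Let $n_0=\lceil t_0N\rceil$, where $t_0\in(0,1)$ is a constant to be chosen. Let $\xi'$ be obtained from $\xi$ by independently resampling the rows $i>n_0$. Primes refer to the system with disorder $\xi'$, while $\langle\cdot\rangle$ still refers to $\xi$.

**Lemma 4.2:** *One can choose $t_0$ so that, for all small $\tau$ and all $q\in[0,1]$,*

$$
\mathbb E\Big\langle\Big(\max_{v\cdot u=q}X'(v)-\mathbb EX^*+c_0q^2L\Big)_+\Big\rangle\le C\tau^{1/8}L. \tag{4.1}
$$

**Proof:** Under $\mathbb E\langle\cdot\rangle$, the pair $(\xi,y)$ has density $\mathbf 1_T(y)e^{\Phi(y)}/Z_T(\xi)$ with respect to the product of Gaussian and Lebesgue measure. Condition on $y=ru$, on $x=\xi u$, and on the resampled rows. Then $\Phi(y)$ is fixed, and $\xi^\perp=\xi-xu^t$ has density proportional to

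$$
1/Z_T(xu^t+\xi^\perp)
$$

with respect to the standard Gaussian measure on $(u^\perp)^N$. This density is log-concave, because $\ln Z_T$ is convex in $\xi$. It is even, because $Z_T$ is unchanged when the orthogonal map $2uu^t-\mathrm{Id}$ is applied to all rows.

The integrand in (4.1) is convex in $\xi^\perp$, since $\varphi$ is convex. By (H), its mean can only increase if $\xi^\perp$ is replaced by a fresh standard Gaussian array. Put $x'=\xi'u$ and $\bar q=\sqrt{1-q^2}$, and define $\varphi_q(s)=\mathbb E\varphi(qs+\bar qg)$. After the replacement, the maximum in (4.1) has the law of

$$
\sum_{i=1}^N\big(\varphi_q(x_i')-\mathbb E\varphi(g)\big)+V(x',\Gamma), \tag{4.2}
$$

where $\Gamma$ is an $N\times(M-1)$ standard Gaussian matrix independent of $(\xi,\xi',y)$, and

$$
V(x,\Gamma)=\max_{z\in\mathbb R^{M-1},\,|z|=1}\ \sum_{i=1}^N\big(\varphi(qx_i+\bar q\,\Gamma_i\cdot z)-\varphi_q(x_i)\big).
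$$

We first show that $V(x',\Gamma)$ is close to $E(q)$. Let $J(x)=\mathbb E_\Gamma V(x,\Gamma)$. Gaussian concentration gives $\mathbb E_\Gamma|V-J|\le\rho\sqrt N$. The function $s\mapsto\varphi(qx_i+\bar qs)-\varphi(q\tilde x_i+\bar qs)$ has Lipschitz constant at most $l_i=\rho^2|x_i-\tilde x_i|$. Symmetrization and contraction therefore give

$$
|J(x)-J(\tilde x)|\le2\,\mathbb E\Big|\sum_il_i\Gamma_i\Big|\le2\rho^2\sqrt M\,|x-\tilde x| .
$$

For a fixed $\mathbf e\in\mathbb S$, the vector $\xi'\mathbf e$ is standard Gaussian. Since $\mathbb E\varphi_q(g)=\mathbb E\varphi(g)$, the variable $J(\xi'\mathbf e)$ has mean $E(q)$. By the last display, its fluctuations are sub-Gaussian of order $\sqrt M$. An $\alpha$-net of $\mathbb S$ then gives

$$
\mathbb E\max_{\mathbf e\in\mathbb S}|J(\xi'\mathbf e)-E(q)|\le CM\sqrt{\ln(3/\alpha)}+C\alpha\sqrt M\,\mathbb E\|\xi'\|\le CL\alpha^{1/8}.
$$

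This covers the random choice $\mathbf e=u$. Hence $|V(x',\Gamma)-E(q)|$ has mean at most $C\tau^{1/8}L$.

We turn to the sum in (4.2). Given $(\xi,y)$, its terms with $i>n_0$ are independent and centred, so they contribute $O(\sqrt N)$ in $L^1$. The terms with $i\le n_0$ add up to at most $\|Y\|_*$, where

$$
Y(v)=\sum_{i\le n_0}\big(\varphi_q(\xi_i\cdot v)-\mathbb E\varphi_q(g)\big).
$$

The function $\varphi_q$ is even, and $\|\varphi_q''\|_\infty\le\rho^2q^2$. For small $\tau$ we have $M\le n_0\le2t_0N$, so Lemma 2.1 applies with $a=Cq^2$. It gives

$$
\mathbb E\big(\|Y\|_*-C_0\sqrt{t_0}\,q^2L\big)_+\le C\sqrt N,
$$

with $C_0$ independent of $t_0$ and $q$. Choose $t_0$ so that $C_0\sqrt{t_0}\le c_0$. Then (4.2) is at most $E(q)+c_0q^2L$, up to an error whose $L^1$ norm is at most $C\tau^{1/8}L$. Lemma 4.1 gives (4.1). ♢

**Proof of Theorem 4:** Let $u$ and $u'$ be sampled from $\langle\cdot\rangle$ and $\langle\cdot\rangle'$, independently given the disorder. In this proof $\mathbb E$ includes these samples. Choose $O(1/\delta)$ angles $\theta_j$ forming a $\delta$-net of $[0,\pi/2]$. One of $\pm u'$ lies within distance $\delta$ of one of the sets $\{v\in\mathbb S:v\cdot u=\cos\theta_j\}$. Summing (4.1) over $j$, and using the evenness of $X'$ and $\mathbb E\|X'\|_*\le CL$, we get

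$$
\mathbb E\big[X'(u')-\mathbb EX^*+c_0(u\cdot u')^2L\big]\le CL\big(\tau^{1/8}/\delta+\sqrt\delta\big).
$$

By (2.3), $\mathbb EX'(u')\ge\mathbb EX^*-CL\alpha^{1/8}$. The choice $\delta=\tau^{1/12}$ thus gives $\mathbb E(u\cdot u')^2\le C\tau^{1/24}$.

Denote the left side of (1.6) by $a_n$. By (2.6), $\mathbb E\,d(u,w_N)\le C\alpha^{1/4}$, and likewise for $u'$. Therefore

$$
a_{n_0}=\mathbb E(w_N\cdot w_N')^2\le C\tau^{1/24}. \tag{4.3}
$$

Now consider the orthogonal Hoeffding decomposition $w_Nw_N^t=\sum_{S\subset\{1,\dots,N\}}A_S$ with respect to the independent rows. Put $p_k=\sum_{|S|=k}\mathbb E\|A_S\|_{HS}^2$, so that $\sum_kp_k=1$. Since $w_Nw_N^t$ is a symmetric function of the rows,

$$
a_n=\sum_kp_k\binom nk\Big/\binom Nk .
$$

The ratio of binomial coefficients is at most $(n/N)^k$. For $n=n_0$ and $k\le n_0/2$ it is at least $e^{-bk}$, where $b=\ln(2/t_0)$. Hence, for every integer $0\le l\le n_0/2$,

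$$
a_n\le e^{bl}a_{n_0}+(n/N)^{l+1}.
$$

Take $l=\lfloor\ln(1/\tau)/(48b)\rfloor$. This is allowed for small $\tau$, since $1/\tau\le N$. By (4.3),

$$
a_n\le C\tau^{1/48}+\tau^{(1-n/N)/(48b)} .\qquad ♢
$$

**Proof of Theorem 5:** We write $\alpha_N,\tau_N$ for the parameters at volume $N$, and regard all the spaces $\mathbb R^{M(N)}$ as subspaces of $\ell^2$. Fix $I=\{1,\dots,k\}$. Constants may now depend on $k$.

We first remove the dependence between the selected direction and the rows in $I$. For large $N$, consider the system formed by the rows $k+1,\dots,N$, with $M(N)$ patterns, at inverse temperature $\beta(1-k/N)$. Let $v_N$ be its selected direction, and $\widehat{\mathcal Q}_N$ its law of $y$. Both are independent of $\mathcal F_k$. For the finitely many small $N$, let $v_N$ be any fixed unit vector of $\mathbb R^{M(N)}$.

The choice of temperature leaves the quadratic term of $\Phi$ unchanged. Since $\cosh\ge1$, it follows that

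$$
\frac{d\widetilde{\mathcal Q}_N}{d\widehat{\mathcal Q}_N}(y)\le\prod_{i\in I}\cosh(\xi_i\cdot y).
$$

Put $\nu_N=\nu[(\rho\,\xi_i\cdot v_N)_{i\in I}]$. In (2.1), discard $y\notin T$ by Lemma 2.2, use the Lipschitz bound for $\nu[\cdot]$, and integrate first over the rows in $I$. This gives

$$
\mathbb E\|\mu_N|_I-\nu_N\|_{TV}\le Ce^{-cN}+C\,\mathbb E\int d(y,\rho v_N)\,\widehat{\mathcal Q}_N(dy)\le C\alpha_N^{1/4}. \tag{4.4}
$$

In the last step we used (2.6) for the smaller system, whose value of $\rho$ differs from ours by $O(1/N)$.

For $n\le N$, the vector $v_n$ depends only on the rows $k+1,\dots,n$. Theorem 4 for the smaller system therefore gives, for large $N$ and with a smaller $c$,

$$
\mathbb E(v_n\cdot v_N)^2\le\mathbb E\,\big\|\mathbb E[v_Nv_N^t\,|\,\mathcal F_n]\big\|_{HS}\le C\tau_N^{\,c(1-n/N)}. \tag{4.5}
$$

(i) Let $N_j=\lceil t_jN\rceil$, and let $\Psi$ be a continuous function of $p$ marginals on $I$, with $k\ge n$. Such functions determine weak convergence. By (4.4), it suffices to show that

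$$
U_N=\mathbb E[\Psi(\nu_{N_1},\dots,\nu_{N_p})\,|\,\mathcal F_k]\longrightarrow\kappa^{\otimes p}(\Psi)\quad\text{in }L^2 .
$$

Let $(v'_{N_j})_j$ be a copy of $(v_{N_j})_j$, independent of everything else. By (4.5) and $\mathbb E(v_{N_j}\cdot v'_{N_l})^2\le1/M(N_j)$, the Gram matrix of these $2p$ vectors tends to the identity in probability. Given the vectors, the arrays $(\xi_i\cdot v_{N_j},\xi_i\cdot v'_{N_j})_{j\le p}$, $i\in I$, are independent and centred Gaussian, with this Gram matrix as covariance. Hence $\mathbb EU_N\to\kappa^{\otimes p}(\Psi)$ and $\mathbb EU_N^2\to\kappa^{\otimes p}(\Psi)^2$, as required.

(ii) A countable family of Lipschitz functions $\Psi$ of finite marginals determines weak convergence, so we may treat one such function. Let $A_N=N^{-1}\sum_{n\le N}\Psi(\nu_n)$, and let $\lambda_N$ be the largest eigenvalue of $N^{-1}\sum_{n\le N}v_nv_n^t$.

Given the rows $i>k$, the variable $A_N$ has mean exactly $\kappa(\Psi)$. By Cauchy–Schwarz, it is a $C_\Psi\sqrt{\lambda_N}$-Lipschitz function of the rows in $I$. Gaussian concentration gives

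$$
\mathbb P\big(|A_N-\kappa(\Psi)|>\varepsilon\big)\le2\,\mathbb E\exp(-c_\Psi\varepsilon^2/\lambda_N). \tag{4.6}
$$

For $0<\theta<1$ we have

$$
\lambda_N^2\le\frac1{N^2}\sum_{n,n'\le N}(v_n\cdot v_{n'})^2\le2\theta+\frac1N+D_N,
$$

where $D_N$ is the contribution of the pairs with $|n-n'|>\theta N$. By (4.5), $\mathbb ED_N\le C\sup_{n\ge\theta N}\tau_n^{c\theta}$ once $\theta N$ is large. Thus $\lambda_N\to0$ in probability. Together with (4.4) and (4.6), this proves convergence in probability.

Suppose finally that $\tau_N\le\exp(-(\ln\ln N)^5)$ for large $N$, and take $\theta=(\ln\ln N)^{-3}$. Then $\mathbb P(D_N>\theta)\le C\exp(-c(\ln\ln N)^2)$, and otherwise $\lambda_N\le2\sqrt\theta$. So the right side of (4.6) is at most

$$
C\exp\big(-c_{\Psi,\varepsilon}(\ln\ln N)^{3/2}\big).
$$

This is summable along $N=\lceil b^j\rceil$ for every $b>1$, so $A_N\to\kappa(\Psi)$ almost surely along these sequences. The summands of $A_N$ are bounded, so letting $b\downarrow1$ through rational values gives convergence along all $N$. Moreover $\sum_n\alpha_n^{1/4}/n<\infty$. By (4.4) and Kronecker's lemma, $N^{-1}\sum_{n\le N}|\Psi(\mu_n)-\Psi(\nu_n)|\to0$ almost surely. ♢

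**Remark:** We have not optimized the exponent in (1.6), and we do not know the weakest growth condition on $M$ for almost sure convergence in Theorem 5.
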